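\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Rigidity of infinite weighted Delaunay triangulations]{A M\"obius invariant maximum principle and the rigidity of infinite weighted Delaunay triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

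\begin{abstract}
A weighted Delaunay triangulation of the Euclidean plane is shown to be determined up to similarity by its discrete conformal class, and one of the hyperbolic plane up to isometry. This proves two conjectures of Luo, Xu and Zheng. The results hold for all weights satisfying the standard structure conditions, with no bounds on angles, edge lengths or degrees. A discrete Schwarz--Ahlfors lemma and a discrete Liouville theorem for infinite triangulations are also obtained.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The conformal automorphisms of the plane are similarities, those of the disk are hyperbolic isometries, and the plane is not conformal to the disk. In discrete conformal geometry these facts become rigidity statements for infinite triangulations. Such statements have been central to the subject since Rodin and Sullivan \cite{RS} used one to prove that circle packings converge to the Riemann mapping.

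Circle packings, inversive distance circle packings \cite{BS} and vertex scalings \cite{Luo} all belong to the family of discrete conformal structures of \cite{Gl,GT,ZGZLYG}. Luo, Xu and Zheng \cite{LXZ} proved maximum principles for this family, deduced a rigidity theorem for small, uniformly non-degenerate Delaunay triangulations of the hyperbolic plane, and conjectured infinite rigidity for the whole family in both background geometries. In this paper we prove both conjectures, for a larger class of weights.

\subsection{Rigidity of infinite triangulations of the Euclidean plane}

Let $\TT=(V,E,F)$ be a locally finite simplicial triangulation of an oriented open disk. We write $i$, $ij$ and $ijk$ for vertices, edges and faces. Throughout, we fix weights $\eps:V\to\{0,1\}$ and $\eta:E\to\RR$ satisfying the \emph{structure conditions}
\begin{align}
&\eps_i\eps_j+\eta_{ij}>0 &&\text{on every edge } ij,\label{SC1}\\
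&\gamma_i:=\eps_i\eta_{jk}+\eta_{ij}\eta_{ik}\ge0 &&\text{at every corner $i$ of every face } ijk.\label{SC2}
\end{align}
These are the conditions under which Xu \cite{Xu} proved rigidity for closed surfaces. Condition \eqref{SC2} is automatic if $\eta\ge0$.

\begin{definition}
A \emph{PL metric} $l$ on $(\TT,\eps,\eta)$ is given by $r:V\to\RR_{>0}$ such that the lengths
\[
l_{ij}^2=\eps_ir_i^2+\eps_jr_j^2+2\eta_{ij}r_ir_j
\]
make every face a non-degenerate Euclidean triangle. The curvature $K_i$ is $2\pi$ minus the sum of the angles at $i$. The metric is \emph{flat} if $K\equiv0$, and \emph{complete} if the surface glued from the triangles is complete.
\end{definition}

Thus a complete flat PL metric is a geodesic triangulation of $\CC$. Two metrics with the same weights are called discrete conformal equivalent.

Place a face $\sigma=ijk$ in $\CC$ with vertices $z_i,z_j,z_k$. The \emph{vertex-disk} $C_i$ is the closed disk with center $z_i$ and radius $\eps_ir_i$. There is a unique function $\pi_\sigma(z)=|z-c_\sigma|^2-R_\sigma^2$, with $R_\sigma^2\in\RR$ possibly negative, that takes the value $\eps_vr_v^2$ at $z_v$ for each $v\in\sigma$. The set $\{\pi_\sigma<0\}$ is the open \emph{face-disk}. Lay out the adjacent face $i'kj$ on the other side of $jk$. The edge $jk$ is \emph{weighted Delaunay} if $\pi_\sigma(z_{i'})\ge\eps_{i'}r_{i'}^2$. Equivalently, the signed distances from the two face centers to the edge have nonnegative sum. A metric is weighted Delaunay if all its edges are.

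\begin{theorem}\label{Thm:E}
Let $l$ and $\bar l$ be complete flat weighted Delaunay PL metrics on $(\TT,\eps,\eta)$. Then $\bar r/r$ is constant.
\end{theorem}

For regular weights with $\eta\ge0$, this is Conjecture 1.7 of \cite{LXZ}. Regularity, which excludes one pattern of weights on two adjacent faces, is not needed here. We read the conjectures of \cite{LXZ} as statements about geodesic triangulations of the whole of $\CC$ or $\DD$, that is, about complete metrics. Without completeness, Doyle spirals \cite{BDS} are counterexamples to the Euclidean statement.

\subsection{A discrete Schwarz--Ahlfors lemma and rigidity in the hyperbolic plane}

A \emph{PH metric} on $(\TT,\eps,\eta)$ is given by $f:V\to\RR$ such that the lengths
\begin{equation}\label{lengthH}
\cosh l_{ij}=\sqrt{1+\eps_ie^{2f_i}}\sqrt{1+\eps_je^{2f_j}}+\eta_{ij}e^{f_i+f_j}
\end{equation}
make every face a non-degenerate hyperbolic triangle. Curvature, flatness and completeness are defined as before. The vertex-disk at $i$ has hyperbolic radius $\operatorname{arsinh}(\eps_ie^{f_i})$. Place two adjacent faces in the Poincar\'e disk $\DD$ with an endpoint of their common edge at the origin. The Euclidean centers of the four vertex-disks then span two Euclidean triangles, and the edge is called weighted Delaunay if it is so for these triangles. This agrees with the definition in \cite{LXZ}, by Lemma 4.2 there.

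\begin{theorem}[Discrete Schwarz--Ahlfors lemma]\label{Thm:SA}
Let $l$ and $\bar l$ be weighted Delaunay PH metrics on $(\TT,\eps,\eta)$. If $\bar l$ is complete and flat and $K(l)\le0$, then $f\le\bar f$ at every vertex.
\end{theorem}

Applying this twice gives Conjecture 1.8 of \cite{LXZ}. In particular, the angle bound and the length bound in Theorem 1.6 of \cite{LXZ} can both be dropped.

\begin{corollary}\label{Cor:H}
There is at most one complete flat weighted Delaunay PH metric on $(\TT,\eps,\eta)$.
\end{corollary}

The two geometries also exclude each other.

\begin{theorem}[Discrete Liouville theorem]\label{Thm:L}
If $(\TT,\eps,\eta)$ carries a complete flat weighted Delaunay PL metric, then it carries no weighted Delaunay PH metric with $K\le0$, complete or not.
\end{theorem}

\subsection{Earlier work and the method of proof}

For circle packings, infinite rigidity is due to Rodin--Sullivan \cite{RS} and Schramm \cite{Sch}. He \cite{He} treated $\eps\equiv1$, $\eta\in[0,1]$. Ge, Jia, Yu and Zhou \cite{GJYZ} extended this to $\eta\in(-1,1]$ under \eqref{SC2} and further conditions, which in the Euclidean case include $\inf\eta>-1$. For these weights the weighted Delaunay condition is automatic. Theorem \ref{Thm:E} requires no lower bound on $\eta$ and no local finiteness of the disks. On the other hand, the Euclidean theorems of \cite{He,GJYZ} ask only one of the two patterns to fill the plane, whereas we assume both metrics complete.

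For vertex scalings ($\eps\equiv0$), rigidity was proved for the hexagonal triangulation in \cite{WGS,LSW,DGM}, and for uniformly non-degenerate triangulations of $\CC$ by Dai and Wu \cite{DW}. The general case was obtained recently from Pogorelov's rigidity theorem, by Luo, Luo and Rao \cite{LLR} for the plane and by Zhao \cite{Zhao} for the disk. See \cite{LLRZ}, which also credits the latter case to independent work of F.~Luo and Y.~Luo. These results allow the triangulation to change, which we do not consider. For $\eps\equiv0$, Theorem \ref{Thm:E} and Corollary \ref{Cor:H} therefore give new proofs rather than new statements.

For inversive distance packings with $\eta>1$ allowed, Luo, Xu and Zhang \cite{LXZhang} treated the hexagonal triangulation. For general weights, Liu, Luo, Luo and Rao \cite{LLLR} proved a linear counterpart of Theorem \ref{Thm:E}, namely that bounded discrete harmonic functions are constant. To our knowledge, rigidity was open on general triangulations for inversive distance packings and for mixed $\eps$.

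Our main tool is a maximum principle in which one of the two configurations may be moved by an arbitrary M\"obius transformation. Its proof uses the linearity of the weighted Delaunay condition in the variables $1/r_i$, known for decorated hyperbolic surfaces \cite{JLS,Lutz,BL}. Theorem \ref{Thm:SA} then follows by the rescaling device of \cite{He,DW,LXZ}.

Theorem \ref{Thm:E} needs a different idea, since the relevant network may be transient \cite{LLLR}. Its smooth model is as follows. For an injective entire function $\varphi$ and $x\in\CC$, the function $|\varphi-x|^2/|\varphi'|$ has no local maximum and has connected sublevel sets. Hence it has no saddle point. If $\varphi''\not\equiv0$, however, a suitable $x$ produces one. Comparing distance functions on isometric convex surfaces goes back to Aleksandrov and Sen'kin \cite{AS}, and the final use of planarity is in the spirit of \cite{Sch,vdH}.

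\subsection{Organization of the paper}

Section \ref{Sec:2} describes discrete conformal structures in the Lorentz space of circles. Section \ref{Sec:3} proves the maximum principle. Theorems \ref{Thm:SA} and \ref{Thm:L} are proved in Section \ref{Sec:4}, and Theorem \ref{Thm:E} in Section \ref{Sec:5}.

\section{Discrete conformal structures in the space of circles}\label{Sec:2}

\subsection{Basic properties of a triangle}

Let $\LL$ be the space of functions
\[
q(z)=A|z|^2-2B\cdot z+A'\quad\text{on }\CC=\RR^2,\qquad \ip qq=|B|^2-AA'.
\]
The form has signature $(3,1)$. The \emph{future causal} vectors are the nonzero $q\ge0$. The future null cone $\NN$ consists of the positive multiples of the constant $\ee=2$ and of the functions $\ee_x=2|z-x|^2$. The group $G=SO^+(\LL)$ acts on the rays of $\NN$ as the M\"obius group, with $\ee$ corresponding to $\infty$. The open disk $U(c,R)$ corresponds to the unit vector $a_{c,R}=(R^2-|z-c|^2)/R$. We have
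\begin{equation}\label{pair}
-\ip q\ee=A,\qquad -\ip q{\ee_x}=q(x),\qquad -\ip q{a_{c,R}}=\frac{R^2A-q(c)}{2R}.
\end{equation}
Let $[q_1,q_2,q_3,q_4]$ be half the determinant in the coordinates $(A,B,A')$. It is $G$-invariant, and its square is minus the Gram determinant.

For a face $\sigma=ijk$ of a PL metric, placed counterclockwise in $\CC$, set
\[
\pi_i(z)=|z-z_i|^2-\eps_ir_i^2,\qquad \xi_i=\pi_i/r_i .
\]
With the convention $\eta_{ii}=-\eps_i$, the length formula says that
\begin{equation}\label{gram}
\ip{\xi_i}{\xi_j}=-\eta_{ij}.
\end{equation}
A \emph{label} is any real function on a set of vertices. A vector $b\in\LL$ defines the label $\kappa_i(b)=-\ip{\xi_i}b$. The label of the metric is $\kappa_i(\ee)=1/r_i$. Put
\[
D_\sigma(b)=[\xi_i,\xi_j,\xi_k,b]=-\ip{n_\sigma}b .
\]
Then $D_\sigma(\ee)>0$ and $n_\sigma=D_\sigma(\ee)\pi_\sigma$. So $D_\sigma(\ee_x)<0$ exactly when $x$ lies in the open face-disk.

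Let $M_\sigma$ be the Gram matrix \eqref{gram} and $\Delta_\sigma=-\det M_\sigma=\ip{n_\sigma}{n_\sigma}$. The adjugate of $M_\sigma$ has diagonal entries $m_{jk}=\eps_j\eps_k-\eta_{jk}^2$ and off-diagonal entries $\gamma_i,\gamma_j,\gamma_k$. Let $Q_\sigma(\kappa)$ be its quadratic form, and set
\begin{align*}
h_i&=\tfrac12\,\partial Q_\sigma/\partial\kappa_i=m_{jk}\kappa_i+\gamma_k\kappa_j+\gamma_j\kappa_k,\\
S_{jk}&=\eps_k\kappa_j^2+\eps_j\kappa_k^2+2\eta_{jk}\kappa_j\kappa_k.
\end{align*}
Expanding a Gram determinant gives
\begin{equation}\label{DQ}
D_\sigma(b)^2=Q_\sigma(\kappa(b))+\Delta_\sigma\ip bb .
\end{equation}
The formula for the $2\times2$ minors of an adjugate gives
\begin{equation}\label{minors}
h_i^2=m_{jk}Q_\sigma+\Delta_\sigma S_{jk},\qquad \gamma_j^2-m_{ij}m_{jk}=\eps_j\Delta_\sigma .
\end{equation}
The quantities $Q_\sigma,h_i,\Delta_\sigma$ are those of \cite{Xu,LXZ}, but we shall also use labels that are not positive.

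\begin{lemma}\label{Lem:face}
All positive labels with $Q_\sigma>0$ lie in one component $\Omega_\sigma$ of $\{Q_\sigma>0\}$, and $\Omega_\sigma\cap\{\kappa_j>0\}$ is convex. The map $b\mapsto\kappa(b)$ is a bijection from $\{b\in\NN: D_\sigma(b)>0\}$ onto $\Omega_\sigma$. On $\Omega_\sigma$ we have $S_{jk}\ge0$, with equality only if $\kappa_j=\kappa_k=0$.
\end{lemma}

\begin{proof}
If $\Delta_\sigma<0$, then $Q_\sigma$ is positive definite and $\Omega_\sigma=\RR^3\setminus\{0\}$. If $\Delta_\sigma\ge0$, then $Q_\sigma$ has exactly one positive eigenvalue. So $\{Q_\sigma>0\}$ consists of two convex cones, separated by the plane perpendicular to the corresponding eigenvector. By \eqref{SC2} and the Perron--Frobenius theorem, this eigenvector can be taken nonnegative. Hence all positive labels lie on one side of the plane.

For $\kappa\in\Omega_\sigma$, the solutions of $\kappa(b)=\kappa$ form a line parallel to $n_\sigma$. We claim that it contains exactly one null vector with $D_\sigma>0$. If $\Delta_\sigma\ne0$, then $D_\sigma$ is an affine coordinate on the line, and the claim follows from \eqref{DQ}. If $\Delta_\sigma=0$, then $D_\sigma$ is a linear function of $\kappa$ with square $Q_\sigma$, so it is positive on $\Omega_\sigma$. In this case $\ip bb$ is an affine coordinate on the line, and the claim again follows. The null vector depends continuously on $\kappa$ and equals $\ee$ at $\kappa(\ee)$, so it lies in $\NN$. Conversely, $\{b\in\NN:D_\sigma(b)>0\}$ is connected, so it is mapped into $\Omega_\sigma$.

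Finally, $-S_{jk}$ is the Gram determinant of the independent vectors $\xi_j,\xi_k,b$. Their span contains the null vector $b$, so it is Lorentzian unless it equals $b^\perp$.
\end{proof}

\begin{lemma}\label{Lem:edge}
Let $jk$ be an edge of a face $\sigma$ of a PL metric. If $m_{jk}\ge0$, then the open face-disk misses the line $z_jz_k$, and $c_\sigma$ lies in the closed half-plane bounded by this line that contains $\sigma$. If $m_{jk}<0$, then the open face-disk meets the edge.
\end{lemma}

\begin{proof}
The signed distance from $c_\sigma$ to the line is $h_i/\sqrt{S_{jk}Q_\sigma}$; see \cite[Lemma 2.1(b)]{LXZ}. It is nonnegative if $m_{jk}\ge0$, by \eqref{SC2}. The other assertions follow from
\[
\pi_\sigma(sz_j+(1-s)z_k)=s^2\eps_jr_j^2+(1-s)^2\eps_kr_k^2-2s(1-s)\eta_{jk}r_jr_k,
\]
because $m_{jk}<0$ implies $\eta_{jk}>\eps_j\eps_k$ by \eqref{SC1}.
\end{proof}

\subsection{The weighted Delaunay condition}

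Let $\sigma=ijk$ and $\sigma'=i'kj$ be adjacent faces. Then $D_\sigma(\xi_{i'})=D_{\sigma'}(\xi_i)$, and this is a positive multiple of $\pi_\sigma(z_{i'})-\eps_{i'}r_{i'}^2$. So the weighted Delaunay condition is the $G$-invariant condition $D_\sigma(\xi_{i'})\ge0$. For labels on these four vertices, put
\[
X_{jk}=\frac{h_i}{\sqrt{Q_\sigma}}+\frac{h_{i'}}{\sqrt{Q_{\sigma'}}},\qquad
\Lambda_{jk}=\frac{h_i}{\sqrt{|\Delta_\sigma|}}+\frac{h_{i'}}{\sqrt{|\Delta_{\sigma'}|}}
\]
whenever the denominators are positive. Note that $\Lambda_{jk}$ is linear.

\begin{lemma}\label{Lem:hinge}
\begin{enumerate}
\item[(a)] For a null vector $b$ and the label $\kappa(b)$,
\[
h_iD_{\sigma'}(b)+h_{i'}D_\sigma(b)=S_{jk}\,D_\sigma(\xi_{i'}).
\]
\item[(b)] If $m_{jk}<0$, then $\Delta_\sigma,\Delta_{\sigma'}>0$, and $Q_\sigma>0$ implies $S_{jk}>0$. If $m_{jk}<0$, or if $\Delta_\sigma,\Delta_{\sigma'}<0$, then $X_{jk}$ and $\Lambda_{jk}$ have the same sign wherever $Q_\sigma,Q_{\sigma'},S_{jk}>0$.
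\item[(c)] The labels that restrict to $\Omega_\sigma$ and $\Omega_{\sigma'}$ and satisfy $\kappa_j>0$ and $X_{jk}\ge0$ form a convex set.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Cramer's rule,
\[
D_\sigma(\xi_{i'})\,b\equiv D_{\sigma'}(b)\,\xi_i+D_\sigma(b)\,\xi_{i'}\pmod{\xi_j,\xi_k}.
\]
Apply the linear functional that sends $u$ to the determinant of the inner products of $(u,\xi_j,\xi_k)$ with $(b,\xi_j,\xi_k)$. It vanishes on $\xi_j,\xi_k$ and sends $b,\xi_i,\xi_{i'}$ to $-S_{jk},-h_i,-h_{i'}$.

(b) The first sentence follows from \eqref{minors}, since $S_{jk}>0$ at positive labels. Write $m=m_{jk}$ and $X_{jk}=Y+Y'$ for the two summands. By \eqref{minors},
\begin{equation}\label{Y}
Y^2=m+\Delta_\sigma S_{jk}/Q_\sigma,\qquad\text{so}\qquad
\frac{h_i}{\sqrt{|\Delta_\sigma|S_{jk}}}=\frac{Y}{\sqrt{|Y^2-m|}},
\end{equation}
and likewise for $Y'$. The last expression is an odd increasing function of $Y$, on $\RR$ if $m<0$ and on $(-\sqrt m,\sqrt m)$ if $m>0$. In the stated cases $Y$ and $Y'$ lie in this domain, which proves the claim.

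(c) In the cases covered by (b), this follows from Lemma \ref{Lem:face}. Otherwise $m\ge0$ and, say, $\Delta_\sigma\ge0$. On the convex set $\Omega_\sigma\cap\{\kappa_j>0\}$, the first equation in \eqref{Y} shows that $Y^2\ge m$, and that $Y$ vanishes either everywhere or nowhere. Since $Y\ge0$ at positive labels, we get $Y\ge\sqrt m$. The same holds for $Y'$ if $\Delta_{\sigma'}\ge0$, while $|Y'|<\sqrt m$ if $\Delta_{\sigma'}<0$. So the condition $X_{jk}\ge0$ is automatic.
\end{proof}

For a flat PL metric laid out in $\CC$, let $H$ be the piecewise linear function with $H(z_v)=|z_v|^2-\eps_vr_v^2$. On a face $\sigma$ it equals the affine function $L_\sigma=|z|^2-\pi_\sigma$. Moreover,
\begin{equation}\label{lift}
\pi_v(x)=H(z_v)-2x\cdot z_v+|x|^2,
\end{equation}
and $H(z_v)-L_\sigma(z_v)$ is a positive multiple of $D_\sigma(\xi_v)$. Thus an edge is weighted Delaunay exactly when $H$ is convex across it.

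\begin{lemma}\label{Lem:complete}
Let $l$ be a complete flat weighted Delaunay PL metric, laid out on $\CC$.
\begin{enumerate}
\item[(a)] As $\sigma$ leaves finite sets, $\pi_\sigma\to+\infty$ uniformly on compact sets.
\item[(b)] There is a closed disk $U_*$ of positive radius on which $\pi_v\to+\infty$ uniformly as $v$ leaves finite sets.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $H$ is convex on $\CC$, so $L_\sigma\le H$ for all $\sigma$.

(a) Suppose that $\pi_\sigma(x_\sigma)$ is bounded above for infinitely many faces, with $x_\sigma$ bounded. Then $L_\sigma(x_\sigma)$ is bounded below. Since $\nabla L_\sigma=2c_\sigma$, we have $L_\sigma(x_\sigma)+2|c_\sigma|\le\max_{|y-x_\sigma|\le1}H(y)$, so $c_\sigma$ is bounded. Then $R_\sigma^2=L_\sigma(c_\sigma)-|c_\sigma|^2\le H(c_\sigma)$ is bounded above. By Lemma \ref{Lem:edge}, each face contains its center or meets its face-disk. Hence infinitely many faces meet a bounded set, which is impossible.

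(b) Suppose that all centers $c_\sigma$ lie on a line, and let $u\ne0$ be perpendicular to it. Then $H-L_\sigma$ is constant in the direction $u$, so it vanishes on the strip $\sigma+\RR u$. Infinitely many faces then share the function $\pi_\sigma$, contradicting (a).

So there are three non-collinear centers. Let $U_*$ be a closed disk in the interior of the triangle they span. Since $H$ dominates the three corresponding functions $L_\sigma$, there are constants $c_1>0$ and $c_2$ with $H(y)-2x\cdot y\ge c_1|y|-c_2$ for all $x\in U_*$ and $y\in\CC$. Now use \eqref{lift}.
\end{proof}

\subsection{Delaunay labels and patterns}

Consider the star of a vertex $0$, with neighbors $1,\dots,n$. A label on it is a \emph{Delaunay label} if $\kappa_0>0$, $\kappa|_\sigma\in\Omega_\sigma$ for every face at $0$, and $X_{0j}\ge0$ for every $j$. Delaunay labels form a convex cone by Lemma \ref{Lem:hinge}(c). The label of a weighted Delaunay PL metric is a Delaunay label by Lemma \ref{Lem:hinge}(a).

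Scale a Delaunay label so that $\kappa_0=1$. For a face $\sigma=0jk$, define $\theta_{jk}\in(0,\pi)$ by
\[
\cos\theta_{jk}=\frac{P_{jk}}{\sqrt{S_{0j}S_{0k}}},\qquad P_{jk}=\eps_0\kappa_j\kappa_k+\eta_{0j}\kappa_k+\eta_{0k}\kappa_j-\eta_{jk}.
\]
The \emph{cone angle} $\alpha(\kappa)$ is the sum of these angles. To interpret them, write $\kappa=\kappa(b)$ on $\sigma$ as in Lemma \ref{Lem:face}, and use $G$ to arrange $b=\ee$ and $\xi_0=|z|^2-\eps_0$. By \eqref{gram}, the coefficients $B_j,B_k$ of $\xi_j,\xi_k$ then satisfy
\begin{equation}\label{B}
|B_j|^2=S_{0j},\qquad B_j\cdot B_k=P_{jk},\qquad \det(B_j,B_k)=D_\sigma(b).
\end{equation}
So $\theta_{jk}$ is the angle from $B_j$ to $B_k$. For positive labels it is the angle of the triangle at $0$.

By \eqref{B}, $Q_\sigma=S_{0j}S_{0k}-P_{jk}^2$, and hence
\[
h_k=S_{0j}(\eps_0\kappa_k+\eta_{0k})-P_{jk}(\eps_0\kappa_j+\eta_{0j}).
\]
Differentiating $\cos\theta_{jk}$ now gives $\partial\theta_{jk}/\partial\kappa_j=-h_k/(S_{0j}\sqrt{Q_\sigma})$. Therefore
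\begin{equation}\label{dalpha}
\frac{\partial\alpha}{\partial\kappa_j}=-\frac{X_{0j}}{S_{0j}}\qquad(j=1,\dots,n).
\end{equation}

\begin{definition}
A \emph{pattern} is a map $\xi:V\to\LL$ such that, on the star of each vertex, $\xi$ is $G$-equivalent to the vectors of a PL metric that is flat at this vertex and weighted Delaunay along the edges issuing from it.
\end{definition}

A complete flat weighted Delaunay PL metric clearly gives a pattern.

\subsection{Hyperbolic metrics}\label{Sec:hyp}

Let $a=1-|z|^2$. The future unit timelike vectors in $a^\perp$ form the hyperboloid model of $\DD$, where $\zeta\in\DD$ corresponds to
\[
p=\frac{(1+|\zeta|^2)(1+|z|^2)-4\zeta\cdot z}{1-|\zeta|^2}.
\]
For a face of a PH metric placed in $\DD$ with vertices $p_i$, set
\[
\chi_i=\sqrt{e^{-2f_i}+\eps_i}>\eps_i,\qquad \xi_i=e^{-f_i}p_i-\chi_ia .
\]
Then $\kappa_i(a)=\chi_i$, formula \eqref{lengthH} is equivalent to \eqref{gram}, and $\{\xi_i\le0\}$ is the vertex-disk. We call $\chi$ the \emph{hyperbolic label}. Conversely, every vector with $\ip{\xi_i}{\xi_i}=\eps_i$ whose disk $\{\xi_i\le0\}$ lies in $\DD$ has this form. The triangle $p_ip_jp_k$ is non-degenerate and counterclockwise exactly when $D_\sigma(a)>0$. An edge is weighted Delaunay exactly when $D_\sigma(\xi_{i'})\ge0$.

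If the vertex $0$ is at the origin, then
\[
\ee=a+p_0=\beta a+s\xi_0,\qquad s=e^{f_0},\quad \beta=1+s\chi_0 .
\]
Since $\ee$ is null,
\begin{equation}\label{null}
\beta^2-2\beta s\chi_0+s^2\eps_0=0 .
\end{equation}
The Euclidean centers of the neighboring disks lie on the same rays from the origin as their hyperbolic centers. Consequently, if the edges at $0$ are weighted Delaunay, then
\begin{equation}\label{HtoE}
\kappa_j=\beta\chi_j+s\eta_{0j}\qquad(j=0,1,\dots,n)
\end{equation}
is a positive Delaunay label with cone angle $2\pi-K_0$. In particular, a complete flat weighted Delaunay PH metric, laid out on $\DD$, gives a pattern.

\section{A M\"obius invariant maximum principle}\label{Sec:3}

From now on, a bar marks quantities belonging to a pattern $\bar\xi$.

\begin{theorem}\label{Thm:MP}
Let $\kappa$ be a Delaunay label on the star of $0$ with $\alpha(\kappa)\ge2\pi$. Let $\bar\xi$ be a pattern, and let $b$ be a future causal vector with $\bar\kappa_0(b)=\kappa_0$. Then $\bar\kappa_j(b)\ge\kappa_j$ for some neighbor $j$ of $0$.
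\end{theorem}

No positivity is assumed of the labels $\bar\kappa_j(b)$, and $b$ may correspond to a point inside a face-disk.

\begin{proof}
Suppose that
\begin{equation}\label{contra}
\bar\kappa_0(b)=\kappa_0=1,\qquad \bar\kappa_j(b)<\kappa_j\quad(j=1,\dots,n).
\end{equation}
We may assume that $\bar\xi$ comes from a flat Euclidean star with $\bar z_0=0$. Below, $\sigma$ denotes a face at $0$. The function $\bar H$, extended linearly along rays from $0$, is convex. Hence $\bar D_\sigma(\bar\xi_j)\ge0$ for all $\sigma$ and $j$. So for $t>0$, replacing $b$ by $b-t\bar n_\sigma$ preserves $\bar\kappa_0(b)$, does not increase any $\bar\kappa_j(b)$, and decreases the leading coefficient $A(b)$.

\smallskip
\textbf{Step 1:} \emph{We may assume that $b\in\NN$ and $\bar D_\sigma(b)\ge0$ for all $\sigma$.}

For large $t$, the vector $b-t\bar n_\sigma$ is not future causal. Stopping at the boundary of the cone, we may assume $b\in\NN$. The vectors $b'\in\NN$ with $\bar\kappa_0(b')=1$ are $\ee_x/\bar\xi_0(x)$ for $x\notin\bar C_0$, together with their limit $\bar r_0\ee$ at $x=\infty$. The function $A$ has compact sublevel sets on this family. Replace $b$ by a vector that minimizes $A$ in this family subject to $\bar\kappa_j(b')\le\bar\kappa_j(b)$ for all $j$.

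If $\bar D_\sigma(b)<0$, then the face-disk is nonempty, so $\Delta_\sigma>0$. The reflection of $b$ in $\bar n_\sigma^\perp$ lies in $\NN$ and equals $b-t\bar n_\sigma$ with $t=-2\bar D_\sigma(b)/\Delta_\sigma>0$. This contradicts minimality.

\smallskip
\textbf{Step 2:} \emph{We may assume that $\bar D_\sigma(b)>0$ for all $\sigma$, and that $\bar\kappa(b)$ is a Delaunay label with cone angle $2\pi$.}

This is clear if $b=\bar r_0\ee$. Otherwise $b=b_1$, where $b_t=\ee_{tx}/\bar\xi_0(tx)$ and $|x|>\eps_0\bar r_0$. The function
\[
\bar\pi_\sigma(tx)/t=t|x|^2-2\bar c_\sigma\cdot x+\eps_0\bar r_0^2/t
\]
is strictly increasing for $t\ge1$. So $\bar D_\sigma(b_t)>0$ for all $t>1$. By Lemmas \ref{Lem:face} and \ref{Lem:hinge}(a), $\bar\kappa(b_t)$ is then a Delaunay label. Its cone angle is a multiple of $2\pi$ by \eqref{B}, is continuous in $t$, and tends to $2\pi$ as $t\to\infty$. Hence it equals $2\pi$. For $t$ close to $1$, the vector $b_t$ still satisfies \eqref{contra}.

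\smallskip
\textbf{Step 3:} \emph{Some edge $0j$ has $X_{0j}(\bar\kappa(b))>0$.}

By Lemma \ref{Lem:hinge}(a), the sign of $X_{0j}$ is the same at $\bar\kappa(b)$ as at the positive label $\bar\kappa(\ee)$. If some $m_{0j}>0$, this sign is positive by \eqref{SC2}. Otherwise $\eta_{0j}>0$ for all $j$, by \eqref{SC1}. If all $X_{0j}$ vanished, $\bar H$ would be affine on the star. Write $\bar z_0$ as a convex combination $\sum\nu_j\bar z_j$. Then \eqref{lift} would give $\bar\pi_0=\sum\nu_j\bar\pi_j$, and so
\[
0\le\ip{\bar\pi_0}{\bar\pi_0}=-\sum\nu_j\eta_{0j}\bar r_0\bar r_j<0,
\]
which is absurd.

\smallskip
The segment from $\kappa$ to $\bar\kappa(b)$ consists of Delaunay labels with $\kappa_0=1$, and every other coordinate strictly decreases along it. By \eqref{dalpha}, the cone angle is nondecreasing along the segment. By Step 3, it is strictly increasing near the end. Thus $2\pi=\alpha(\bar\kappa(b))>\alpha(\kappa)\ge2\pi$, a contradiction.
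\end{proof}

\begin{remark}
Theorem \ref{Thm:MP} says nothing about the case of equality. The strong maximum principle is false for some weights satisfying \eqref{SC1} and \eqref{SC2}; see \cite[Remark 3.4]{LXZ}. Below we remove ties by perturbing $b$.
\end{remark}

\section{The discrete Schwarz--Ahlfors lemma and the discrete Liouville theorem}\label{Sec:4}

For $Z\subset V$, let $\partial Z$ be the set of vertices outside $Z$ that have a neighbor in $Z$. A \emph{comparison metric on $Z$} is a PH metric on the union of the stars of the vertices of $Z$, which has $K\le0$ on $Z$ and is weighted Delaunay along every edge meeting $Z$.

\begin{proposition}\label{Prop:comp}
Let $\bar\xi$ be the pattern of a complete flat weighted Delaunay PL or PH metric. Let $\chi$ be the hyperbolic label of a comparison metric on $Z$, and let $b=\mu a_{c,R}$ with $0<\mu\le1$. Assume that
\begin{enumerate}
\item[(a)] only finitely many disks $\bar C_i$ lie in $U(c,R)$,
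\item[(b)] $\bar\kappa_i(b)\le1$ whenever $\bar C_i\supset U(c,R)$,
\item[(c)] $\bar\kappa_i(b)\le\chi_i$ for $i\in\partial Z$.
\end{enumerate}
Then $\bar\kappa_i(b)\le\chi_i$ for all $i\in Z$.
\end{proposition}

\begin{proof}
Write $\bar\xi_i=(|z-\bar z_i|^2-\eps_i\bar r_i^2)/\bar r_i$, so that $\bar z_i$ is the Euclidean center in both cases. By \eqref{pair},
\[
\bar\kappa_i(a_{c,R})-\eps_i=\frac{(R-\eps_i\bar r_i)^2-|\bar z_i-c|^2}{2R\bar r_i}.
\]
Let $W=\{i\in Z:\bar\kappa_i(b)>\chi_i\}$, and suppose $W\ne\emptyset$. For $i\in W$ the displayed quantity is positive, so one of $\bar C_i$ and $U(c,R)$ contains the other. By (b), $\bar C_i\subset U(c,R)$. Hence $W$ is finite by (a). Moreover, by Subsection \ref{Sec:hyp}, the component of $\bar\xi_i$ orthogonal to $b$ is future timelike for $i\in W$.

The ratio $\bar\kappa_i(b)/\chi_i$ is greater than $1$ on $W$ and at most $1$ on $\partial W$. Vectors at adjacent vertices are linearly independent. We can therefore perturb $b$ to a spacelike vector $b'$ with the following properties:
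\begin{itemize}
\item the ratios $\bar\kappa_i(b')/\chi_i$ differ at adjacent vertices of $W\cup\partial W$;
\item their maximum $\lambda>0$ is attained at a vertex $0\in W$, and $\ip{b'}{b'}<\lambda^2$;
\item the component of $\bar\xi_0$ orthogonal to $b'$ is future timelike.
\end{itemize}
Let $\beta$, $s$ and $\kappa$ be as in \eqref{HtoE} for the comparison metric at $0$, and put
\[
b''=\frac\beta\lambda\,b'+s\bar\xi_0 .
\]
By \eqref{null},
\[
\ip{b''}{b''}=\frac{\beta^2\ip{b'}{b'}}{\lambda^2}-2\beta s\chi_0+s^2\eps_0<0 .
\]
The third property shows that $b''$ is future directed. Finally, $\bar\kappa_j(b'')=\beta\bar\kappa_j(b')/\lambda+s\eta_{0j}$. This equals $\kappa_0$ for $j=0$ and is less than $\kappa_j$ for every neighbor $j$. Since $\alpha(\kappa)=2\pi-K_0\ge2\pi$, this contradicts Theorem \ref{Thm:MP}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:SA}]
Lay out $\bar l$ on $\DD$. For $0<R<1$, apply Proposition \ref{Prop:comp} with $Z=V$ and $b=Ra_{0,R}=R^2-|z|^2$. Condition (a) holds because the vertices are discrete in $\DD$. If $\bar C_i\supset U(0,R)$, then its Euclidean radius satisfies $R\le\bar r_i<1$. So $\bar\kappa_i(b)\le(R^2+\bar r_i^2)/(2\bar r_i)<1$, which is (b). Condition (c) is empty. Letting $R\to1$ gives $\bar\chi_i\le\chi_i$, that is, $f_i\le\bar f_i$.
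\end{proof}

In the Euclidean case we obtain a principle of Phragm\'en--Lindel\"of type, valid for infinite sets $Z$.

\begin{corollary}\label{Cor:PL}
Let $\kappa=1/r$ be the label of a complete flat weighted Delaunay PL metric. Let $\chi$ be the hyperbolic label of a comparison metric on $Z$, and let $t>0$. If $\chi\ge t\kappa$ on $\partial Z$, then $\chi\ge t\kappa$ on $Z$.
\end{corollary}

\begin{proof}
By Lemma \ref{Lem:complete}(b), there is a point $c$ such that the numbers $\pi_i(c)$ are bounded below. Fix $0<t'<t$ and put $b=(2t'/R)a_{c,R}$, so that
\[
\kappa_i(b)=t'\kappa_i\bigl(1-\pi_i(c)/R^2\bigr).
\]
For large $R$, Proposition \ref{Prop:comp} applies to the pattern of the PL metric. Indeed, (a) holds because the vertices are discrete. Condition (b) is empty, because $C_i\supset U(c,R)$ would force $\pi_i(c)\le-R^2$. Condition (c) holds because $t'<t$. Now let $R\to\infty$ and then $t'\to t$.
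\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:L}]
Such a PH metric would be a comparison metric on $V$. Corollary \ref{Cor:PL} would give $\chi\ge t\kappa$ for every $t>0$, which is impossible.
\end{proof}

\section{Infinite rigidity in the Euclidean plane}\label{Sec:5}

Let $l$ and $\bar l$ be as in Theorem \ref{Thm:E}, both laid out on $\CC$, with patterns $\xi$ and $\bar\xi$. Write $\kappa=1/r$. For $x\in\CC$, define
\[
\rho_x:V\to\RR,\qquad \rho_x(v)=\bar\xi_v(x)/\kappa_v .
\]
This is the discrete analogue of $|\varphi-x|^2/|\varphi'|$. A set of vertices is called connected if it spans a connected subgraph.

\subsection{Level sets of $\rho_x$}

\begin{lemma}\label{Lem:nomax}
If $\rho_x(v)>0$, then $\rho_x(v')\ge\rho_x(v)$ for some neighbor $v'$ of $v$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{Thm:MP} at $v$ with $b=\ee_x/\rho_x(v)$.
\end{proof}

Call $x$ \emph{exceptional} if, for the metric $\bar l$, it is a vertex, a face center, or a point of tangency of the boundaries of two distinct face-disks. There are only countably many exceptional points.

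\begin{proposition}\label{Prop:conn}
If $x$ is not exceptional and $t>0$, then $\{\rho_x<t\}$ is connected.
\end{proposition}

\begin{proof}
Put $\psi_v=\bar\xi_v(x)-t\kappa_v$, so that $\{\rho_x<t\}=\{\psi<0\}$. Call a face $\sigma$ \emph{visible} if $\bar\pi_\sigma(x)\le0$, and let
\[
N=\{v:\bar\pi_v(x)\le0\}\subset\{\psi<0\}.
\]
We use the convex piecewise linear function $\phi(y)=\bar H(y)-2x\cdot y+|x|^2$. Let $\phi_\sigma$ be the affine function that agrees with $\phi$ on $\sigma$. Then
\begin{equation}\label{phi}
\phi(\bar z_v)=\bar\pi_v(x),\qquad \phi_\sigma(x)=-\bar\pi_\sigma(x).
\end{equation}

\smallskip
\textbf{Step 1:} \emph{Every component $Z$ of $\{\psi<0\}$ contains a vertex of $N$ or a vertex of a visible face.}

Suppose not. Then $\bar\pi_v(x)>0$ on $Z\cup\partial Z$, and $\bar\pi_\sigma(x)>0$ for every face meeting $Z$. Let $U_*$ be the disk given by Lemma \ref{Lem:complete}(b) for $\bar l$, and let $R_*$ be its radius. Let $U_\delta=(1-\delta)x+\delta U_*$, with center $x_\delta$ and radius $R=\delta R_*$. Fix $\vartheta\in(0,1)$. We claim that for all small $\delta>0$,
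\begin{align}
\bar\pi_v(y)&\ge\vartheta\bar\pi_v(x)+R^2 &&\text{for } v\in Z\cup\partial Z,\ y\in U_\delta,\label{shift1}\\
\bar\pi_\sigma(x_\delta)&>R^2 &&\text{for every face $\sigma$ meeting } Z.\label{shift2}
\end{align}
For $x'\in U_*$ we have
\[
\bar\pi_v\bigl((1-\delta)x+\delta x'\bigr)\ge(1-\delta)\bar\pi_v(x)+\delta\bigl(\bar\pi_v(x')-|x-x'|^2\bigr).
\]
By Lemma \ref{Lem:complete}(b), the last bracket is at least $R_*^2$ for all $v$ outside a fixed finite set. This gives \eqref{shift1} for those $v$, and continuity gives it for the rest. In the same way, \eqref{shift2} follows from Lemma \ref{Lem:complete}(a) and continuity.

Regard the complement of $U_\delta$ in the Riemann sphere as a hyperbolic plane, corresponding to the unit vector $a'=-a_{x_\delta,R}$. By \eqref{shift1}, it contains the disks $\bar C_v$ for $v\in Z\cup\partial Z$. By \eqref{shift2} and \eqref{pair}, $\bar D_\sigma(a')>0$ for the faces meeting $Z$. So by Subsection \ref{Sec:hyp}, $\bar\xi$ defines a weighted Delaunay PH metric on these faces. Its cone angles on $Z$ are positive multiples of $2\pi$, so it is a comparison metric on $Z$. Its hyperbolic label is
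\[
\chi_v=\frac{\bar\pi_v(x_\delta)-R^2}{2R\bar r_v}\ge\frac{\vartheta\,\bar\xi_v(x)}{2R}.
\]
On $\partial Z$ we have $\psi\ge0$, and hence $\chi\ge\vartheta t\kappa/(2R)$. By Corollary \ref{Cor:PL}, the same holds on $Z$. That is,
\[
\bigl(\bar\pi_v(x_\delta)-R^2\bigr)/\bar r_v\ge\vartheta t\kappa_v\qquad(v\in Z).
\]
Letting $\delta\to0$ and then $\vartheta\to1$ gives $\psi\ge0$ on $Z$, a contradiction.

\smallskip
\textbf{Step 2:} \emph{Any two visible faces are joined by a chain of visible faces in which consecutive faces share an edge.}

Let $\sigma$ be visible. Join $x$ to an interior point of $\sigma$ by a segment that avoids the vertices and is not contained in the line of any edge. By convexity of $\phi$, the values $\phi_{\sigma'}(x)$ for the successive faces $\sigma'$ along the segment are nonincreasing. So all these faces are visible, by \eqref{phi}. The first one contains $x$. Since $x$ is not a vertex, two distinct faces containing $x$ share an edge.

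\smallskip
\textbf{Step 3:} \emph{If two visible faces $\sigma,\sigma'$ share an edge $jk$, then $m_{jk}<0$ and $\Lambda_{jk}(\psi)\le0$.}

Since $x$ is not exceptional, it is a limit of points $y$ that lie in both open face-disks of $\bar l$. By Lemma \ref{Lem:edge}, $m_{jk}<0$. At such a point $y$, both $\bar D_\sigma(\ee_y)$ and $\bar D_{\sigma'}(\ee_y)$ are negative, so by \eqref{DQ} they equal $-\sqrt{Q_\sigma}$ and $-\sqrt{Q_{\sigma'}}$. Lemma \ref{Lem:hinge}(a) then gives $X_{jk}\le0$ at the label $\bar\xi(y)$. By Lemma \ref{Lem:hinge}(b) and continuity, $\Lambda_{jk}(\bar\xi(x))\le0$. On the other hand, $\Lambda_{jk}(\kappa)\ge0$ because $l$ is weighted Delaunay. The claim follows by linearity.

\smallskip
\textbf{Step 4:} \emph{If $v,v'\in\{\psi<0\}$ are vertices of visible faces, then they lie in the same component of $\{\psi<0\}$.}

Take a shortest chain $\sigma_0,\dots,\sigma_n$ of visible faces with $v\in\sigma_0$ and $v'\in\sigma_n$. Let $e_s$ be the edge shared by $\sigma_{s-1}$ and $\sigma_s$. Consecutive edges $e_s$ are distinct. It suffices to show that every $e_s$ has an endpoint where $\psi<0$, because these endpoints then form a path from $v$ to $v'$.

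Suppose that $\psi\ge0$ at both ends of $e_s=jk$. By Step 3, one of the two summands of $\Lambda_{jk}(\psi)$ is nonpositive. Reversing the chain if necessary, we may assume that it is the one belonging to $\sigma_s=ijk$. Then $h_i(\psi)\le0$, that is,
\[
|m_{jk}|\,\psi_i\ge\gamma_k\psi_j+\gamma_j\psi_k\ge0 .
\]
So $\psi\ge0$ on $\sigma_s$. If $s<n$, name the vertices so that $e_{s+1}=ij$. Since $\Delta_{\sigma_s}>0$, identity \eqref{minors} gives
\[
h_k(\psi)=m_{ij}\psi_k+\gamma_j\psi_i+\gamma_i\psi_j
\ge\frac{\gamma_j^2-m_{ij}m_{jk}}{|m_{jk}|}\,\psi_k\ge0 .
\]
Since $\Lambda_{ij}(\psi)\le0$, its summand belonging to $\sigma_{s+1}$ is nonpositive. By induction, $\psi\ge0$ on $\sigma_n$. This contradicts $\psi_{v'}<0$.

\smallskip
\textbf{Step 5:} \emph{The set $N$ is connected. If $N\ne\emptyset$ and there is a visible face, then some visible face has a vertex in $N$.}

The segment between two vertices of $N$ lies in the convex set $\{\phi\le0\}$. Every open simplex that it meets therefore has a vertex in $N$, and these vertices form a path.

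If there is a visible face, then $\phi(x)\ge0$ by \eqref{phi} and convexity. Let $y$ be the first point with $\phi(y)\le0$ on the segment from $x$ to a vertex of $N$. Then $\phi(y)=0$. Choose a face $\sigma$ that contains $y$ and, if $y\ne x$, a final piece of the segment $[x,y]$. Then $\phi_\sigma(x)\ge0$, so $\sigma$ is visible. Since $\phi(y)=0$, it has a vertex in $N$.

\smallskip
By Steps 4 and 5, the vertices of $N$ and the vertices of visible faces with $\psi<0$ all lie in one component of $\{\psi<0\}$. By Step 1, there is no other component.
\end{proof}

\subsection{Construction of a saddle}

For each face $\sigma$ there is an element $g_\sigma\in G$ with $g_\sigma\xi_v=\bar\xi_v$ for all $v\in\sigma$. Indeed, Lemma \ref{Lem:face} gives $b\in\NN$ with $\bar D_\sigma(b)>0$ and $\bar\kappa(b)=\kappa$ on $\sigma=ijk$. The bases $(\xi_i,\xi_j,\xi_k,\ee)$ and $(\bar\xi_i,\bar\xi_j,\bar\xi_k,b)$ have the same Gram matrix and orientation, and we let $g_\sigma$ send the first to the second.

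\begin{lemma}\label{Lem:saddle}
Let $\sigma=ijk$ and $\sigma'=i'kj$ be adjacent faces with $g_\sigma\ne g_{\sigma'}$. After possibly interchanging $l$ and $\bar l$, there are uncountably many $x\in\CC$ such that
\[
\rho_x(j)=\rho_x(k)>\max\{0,\rho_x(i),\rho_x(i')\}.
\]
\end{lemma}

\begin{proof}
Define a skew operator $\Theta$ on $\LL$ by $\ip{\Theta u}{u'}=[u,\xi_j,\xi_k,u']$. It is nonzero and annihilates $\xi_j$ and $\xi_k$. Put $b_\tau=e^{\tau\Theta}\ee$. Then $\kappa_j(b_\tau)$ and $\kappa_k(b_\tau)$ are constant, and
\begin{equation}\label{flow}
\frac d{d\tau}\kappa_i(b_\tau)=D_\sigma(b_\tau),\qquad
\frac d{d\tau}\kappa_{i'}(b_\tau)=-D_{\sigma'}(b_\tau).
\end{equation}
After a M\"obius transformation, the complement of $C_j\cup C_k$ in the sphere and the stabilizer of $\xi_j$ and $\xi_k$ in $G$ take one of three forms.
\begin{itemize}
\item If $m_{jk}<0$, they are an annulus centered at $0$, with radii in $[0,\infty]$, and the group of rotations. We foliate the annulus by radial segments.
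\item If $m_{jk}=0$, they are a strip and the group of translations along it. We foliate the strip by perpendicular segments.
\item If $m_{jk}>0$, they are a sector with vertex $0$ and the group of dilations. We foliate the sector by concentric arcs.
\end{itemize}
In each case the stabilizer is $\{e^{\tau\Theta}\}$, and it permutes the leaves transitively. Let leaf $\tau$ be the leaf through the point represented by $b_\tau$; in the first case $\tau$ is periodic.

The vectors $n_\sigma$ and $n_{\sigma'}$ are orthogonal to $\xi_j$ and $\xi_k$. In the three cases they are, respectively, of the form $B\cdot z$, affine in the coordinate along the strip, and of the form $A|z|^2+A'$. So the signs of $D_\sigma$ and $D_{\sigma'}$ are constant on leaves. The parameters of the leaves on which they are positive form open intervals $I\ni0$ and $I'\ni0$, up to periods.

Write $g_\sigma^{-1}g_{\sigma'}=e^{T\Theta}$, where $T\ne0$. The vector $g_\sigma^{-1}\ee$ lies over some leaf $\tau_0$. Since $\bar D_\sigma(\ee)>0$ and $\bar D_{\sigma'}(\ee)>0$, we can adjust $\tau_0$ and $T$ by periods so that $\tau_0\in I$ and $\tau_0-T\in I'$. In particular,
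\begin{equation}\label{meet}
I\cap(I'+T)\ne\emptyset .
\end{equation}
Interchanging $l$ and $\bar l$, with $g_\sigma^{-1},g_{\sigma'}^{-1}$ in place of $g_\sigma,g_{\sigma'}$, replaces $(I,I',T)$ by $(I-\tau_0,\,I'+T-\tau_0,\,-T)$. This preserves \eqref{meet}. So we may assume $T<0$.

The three open intervals $(T,0)$, $I$ and $I'+T$ intersect pairwise, so they have an open interval in common. For $\tau$ in it, we have $0>\tau\in I$ and $0<\tau-T\in I'$. By \eqref{flow},
\[
\bar\kappa_i(g_\sigma b_\tau)=\kappa_i(b_\tau)<\kappa_i,\qquad
\bar\kappa_{i'}(g_\sigma b_\tau)=\kappa_{i'}(b_{\tau-T})<\kappa_{i'},
\]
while $\bar\kappa_j(g_\sigma b_\tau)=\kappa_j$ and $\bar\kappa_k(g_\sigma b_\tau)=\kappa_k$. Distinct $\tau$ in this interval give distinct points of the sphere. For all but at most one of them, $g_\sigma b_\tau$ is a positive multiple of some $\ee_x$, and this $x$ has the required property.
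\end{proof}

\subsection{Proof of the rigidity theorem}

\begin{proof}[Proof of Theorem \ref{Thm:E}]
We first show that $g_\sigma=g_{\sigma'}$ for any adjacent faces $\sigma=ijk$ and $\sigma'=i'kj$. Suppose not. The hypotheses are symmetric in $l$ and $\bar l$, so we may choose a non-exceptional point $x$ as in Lemma \ref{Lem:saddle}. Put $t=\rho_x(j)=\rho_x(k)>0$.

By Proposition \ref{Prop:conn}, there is a simple edge path $\Gamma$ from $i$ to $i'$ on which $\rho_x<t$. Close it up by an arc inside $\sigma\cup\sigma'$ that crosses the edge $jk$ once. The resulting Jordan curve encloses exactly one of $j$ and $k$, say $j$. Let $Z$ be the finite set of enclosed vertices. Then $\partial Z\subset\Gamma\cup\{k\}$.

For any edge $vv'$, the function $y\mapsto\rho_y(v)-\rho_y(v')$ is the vector $r_v\bar\xi_v-r_{v'}\bar\xi_{v'}\in\LL$, whose square is $l_{vv'}^2>0$. So it vanishes on a circle or a line, and changes sign across it. Hence there is a point $y$ near $x$ such that
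\[
\rho_y(j)>\max\Bigl\{0,\ \rho_y(k),\ \max_\Gamma\rho_y\Bigr\}
\]
and $\rho_y$ takes different values at adjacent vertices of $Z$. The maximum of $\rho_y$ on $Z$ is then a positive strict local maximum. This contradicts Lemma \ref{Lem:nomax}.

Thus all $g_\sigma$ are equal to a single $g\in G$, and $\bar\xi=g\xi$. Suppose that $g\ee$ is a multiple of $\ee_x$ for some $x\in\CC$. Since $\kappa_v(\ee)>0$ and $D_\sigma(\ee)>0$, we get $\bar\pi_v(x)>0$ and $\bar\pi_\sigma(x)>0$ for all $v$ and $\sigma$. Take a face $\sigma$ of $\bar l$ containing $x$. By \eqref{phi}, $\phi$ is positive at its three vertices and negative at $x$, which is impossible.

Therefore $g\ee=\lambda\ee$ for some $\lambda>0$, and $1/r_v=-\ip{g\xi_v}{g\ee}=\lambda/\bar r_v$ for every $v\in V$.
\end{proof}

\end{document}
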